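\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\me}{\mathsf{e}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum graphs with vertex noise]{An elementary approach to the parabolic
problem on quantum graphs with vertex noise}
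\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kov\'acs and Sikolya on diffusion on a
metric graph with white noise in the vertex conditions. For noise in the
Kirchhoff conditions and a Lipschitz drift there is a unique mild solution. It is
Markov and Feller, and its paths are continuous in the fractional domain space
$\mcH_\alpha$, $0\le\alpha<\frac14$, whenever the initial value lies in that
space. If the continuity conditions are perturbed too, the linear problem has
continuous paths in $\mcH_\alpha$ for $\alpha<-\frac14$. Both regularity results
come from one estimate, obtained from Green's formula and the fundamental theorem
of calculus. No information on eigenvalues or eigenfunctions and no interpolation
theory is needed. We also check that the two exponents cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

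Let $G$ be a finite simple metric graph without isolated vertices, see
\cite[Chap.~1]{BeKu}. We write $\mV$ for the set of its $n$ vertices and $\mE$
for the set of its $m$ edges, and identify the edge $\me$ with an interval
$[0,\ell_\me]$, $0<\ell_\me<\infty$. A function on $G$ is a family
$u=(u_\me)_{\me\in\mE}$ of real functions on these intervals. Each edge carries
coefficients
\[
c_\me\in C[0,\ell_\me],\quad c_\me\ge c_0>0,\qquad
0\le p_\me\in L^\infty(0,\ell_\me).
\]

Let $\mE_\mv=\{\me_1,\dots,\me_{d_\mv}\}$ be the set of edges at the vertex
$\mv$. For $\me\in\mE_\mv$ we denote by $u_\me(\mv)$ the value of $u_\me$ at
$\mv$ and by $\partial_\me u(\mv)$ the flux into the edge. The latter is
$(c_\me u_\me')(0)$ if $\mv$ is the endpoint $0$, and
$-(c_\me u_\me')(\ell_\me)$ if $\mv$ is the endpoint $\ell_\me$. Put
\[
J_\mv u=\bigl(u_{\me_i}(\mv)-u_{\me_{i+1}}(\mv)\bigr)_{i=1}^{d_\mv-1},
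\qquad
N_\mv u=\sum_{\me\in\mE_\mv}\partial_\me u(\mv).
\]
Thus $J_\mv u=0$ is the continuity condition at $\mv$, in which case we write
$u(\mv)$ for the common value, and $N_\mv u=0$ is the Kirchhoff condition.
Together these are $\sum_\mv d_\mv=2m$ scalar conditions.

Fix $T>0$. Our first problem, with globally Lipschitz functions
$F_\me\colon\real\to\real$, reads formally
\begin{equation}\label{eq:K}
\left\{\begin{aligned}
\dot u_\me&=(c_\me u_\me')'-p_\me u_\me+F_\me(u_\me),&&t\in(0,T],\ \me\in\mE,\\
J_\mv u(t)&=0,\qquad N_\mv u(t)=\dot\beta_\mv(t),&&t\in(0,T],\ \mv\in\mV,\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
The second one is linear and has noise in every vertex condition:
\begin{equation}\label{eq:all}
\left\{\begin{aligned}
\dot u_\me&=(c_\me u_\me')'-p_\me u_\me,&&t\in(0,T],\ \me\in\mE,\\
J_\mv u(t)&=\dot\Phi_\mv(t),\qquad N_\mv u(t)=\dot\beta_\mv(t),
&&t\in(0,T],\ \mv\in\mV,\\
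u(0)&=u_0.
\end{aligned}\right.
\end{equation}
Here $\beta=(\beta_\mv)$ and $\Theta=((\Phi_\mv),(\beta_\mv))$ are Wiener
processes in $\real^n$ and $\real^{2m}$ with respect to a filtration
$(\mathscr F_t)$, to which we add the null sets. Their covariance matrices are
arbitrary.

For an interval, such problems were studied by Da Prato and Zabczyk
\cite{DPZ93}. On graphs, Kov\'acs and Sikolya \cite{KS23} proved the following
about the state space $\mcH=L^2(G)$ and the fractional domain spaces
$\mcH_\alpha$ defined in Section~\ref{sec:det}.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:K} has a unique mild solution, which is continuous
in $\mcH$, Markov and Feller \cite[Thms.~3.3 and 3.5]{KS23}.
\item[(ii)] If the normalized eigenfunctions have uniformly bounded vertex
values, then the stochastic convolution of \eqref{eq:K} is continuous in
$\mcH_\alpha$ for $\alpha<\frac14$, and so is the solution if
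$u_0\in\mcH_\alpha$ \cite[Thm.~3.8 and Cor.~3.9]{KS23}.
\item[(iii)] The stochastic convolution of \eqref{eq:all} is continuous in
$\mcH_\alpha$ for $\alpha<-\frac14$ \cite[Thm.~4.1]{KS23}.
\end{enumerate}
In \cite{KS23} the Dirichlet operator is constructed with the help of a
block-matrix computation, and the three statements are then treated separately.
Statement (i) uses a continuity theorem for convolutions with contraction
semigroups. Statement (ii) uses an eigenfunction expansion and two-sided
eigenvalue bounds, and (iii) uses complex interpolation of Sobolev spaces. Both
(ii) and (iii) also rely on a continuity criterion from \cite{DPZ93}.

Fkirine, Kov\'acs and Sikolya \cite[App.~A]{FKS26} later removed the hypothesis
on the eigenfunctions from (ii), for Lipschitz coefficients $c_\me$, so that
improvement is theirs. Their paper concerns Kirchhoff noise and takes its
well-posedness theory from \cite{KS23}. (We rely on their own summary of that
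appendix and have not compared its proof with ours.) Descriptions of fractional
domains as Sobolev spaces on $G$ can be found in \cite{BKKS24,ABS25}, and
\cite{ABS25} also contains uniform bounds for eigenfunctions.

We prove (i)--(iii) together, without the hypothesis in (ii) and without any of
the tools just listed. The idea is to test the kernel of the stochastic
convolution against a function. By Green's formula, what remains are vertex
values, and in case (iii) also fluxes, of a solution of the noise-free equation.
Applying the inequality $\|w\|_\infty^2\le C\|w\|_{L^2}\|w\|_{H^1}$ to the
solution and to its flux gives singularities of order $t^{-1/4}$ and $t^{-3/4}$,
and these account for the two thresholds.

The ingredients are classical, and our contribution is the short route through
them. Dualizing a boundary input by Green's formula is standard in control theory
\cite[Chap.~10]{TW09}. It is done for eigenfunctions in \cite{KS23}, and it
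appears in \cite{FKS26} as well. The inequality above is Agmon's. The
$L^2$--$L^\infty$ bound of order $t^{-1/4}$ for heat semigroups on networks is
known from \cite{Mu07}, where it is derived from Nash's inequality. The
probabilistic arguments are the usual ones for additive noise, cf.\
\cite[Chaps.~5, 7 and 9]{DPZ14}.

Section~\ref{sec:det} treats the deterministic problem and ends with the key
estimate, Proposition~\ref{prop:key}. In Section~\ref{sec:K} we prove (i) and
(ii), see Theorems~\ref{thm:ZK} and~\ref{thm:mild} and
Corollary~\ref{cor:reg}. Statement (iii) is Theorem~\ref{thm:Z} in
Section~\ref{sec:all}. Appendix~\ref{app}, which is not needed for these
results, shows that $\pm\frac14$ are the exact thresholds. We do not revisit the
remarks in \cite{KS23} on polynomial drifts and on noise along the edges.

\section{The heat equation without noise}\label{sec:det}

\subsection{The generator and the Dirichlet operators}

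Let $\mcH=\prod_\me L^2(0,\ell_\me)$, with inner product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let
$\mcH^1=\prod_\me H^1(0,\ell_\me)$. Products and derivatives are taken edge by
edge. We define
\begin{gather*}
A_{\max}u=(cu')'-pu,\qquad D(A_{\max})=\{u\in\mcH^1: cu'\in\mcH^1\},\\
Bu=\bigl((J_\mv u)_{\mv\in\mV},(N_\mv u)_{\mv\in\mV}\bigr)\in\real^{2m},\qquad
u\in D(A_{\max}),
\end{gather*}
and let $A$ be the restriction of $A_{\max}$ to $D(A)=\Ker B$. With
$\ea(u,\varphi)=\langle cu',\varphi'\rangle+\langle pu,\varphi\rangle$,
integration by parts gives
\begin{equation}\label{eq:ibp}
\langle A_{\max}u,\varphi\rangle=-\ea(u,\varphi)
-\sum_{\mv\in\mV}\sum_{\me\in\mE_\mv}\partial_\me u(\mv)\,\varphi_\me(\mv),
\qquad u\in D(A_{\max}),\ \varphi\in\mcH^1 .
\end{equation}

\begin{remark}
In \cite{KS23} the maximal domain is written as $\prod_\me H^2(0,\ell_\me)$.
This is the same space if the $c_\me$ are Lipschitz. If they are merely
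continuous, $(cu')'$ need not be square integrable for $u$ in that product, and
the domain above is the one that makes $-A$ the operator of the form $\ea$, as in
\cite[Prop.~2.3]{KS23}.
\end{remark}

From now on $\lambda>0$ is fixed and $\Lambda=\lambda-A$.

\begin{proposition}\label{prop:A}
The operator $A$ is self-adjoint, and
$\langle -A\varphi,\varphi\rangle=\ea(\varphi,\varphi)\ge0$ for
$\varphi\in D(A)$. Moreover, $B$ maps $\Ker(\lambda-A_{\max})$ bijectively onto
$\real^{2m}$.
\end{proposition}

\begin{proof}
On $\mathcal V=\{u\in\mcH^1:J_\mv u=0\text{ for all }\mv\}$ the form $\ea$ is
densely defined, symmetric, nonnegative and closed. The operator associated with
such a form is self-adjoint \cite[Sec.~VI.2]{Kato}, and by \eqref{eq:ibp} it
extends $-A$. Conversely, let $u\in\mathcal V$ and $g\in\mcH$ satisfy
$\ea(u,\varphi)=\langle g,\varphi\rangle$ for all $\varphi\in\mathcal V$. Test
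functions supported inside the edges show that $u\in D(A_{\max})$ and
$g=-A_{\max}u$. Then \eqref{eq:ibp} gives $\sum_\mv\varphi(\mv)N_\mv u=0$, and
since the values $\varphi(\mv)$ are arbitrary, $u\in D(A)$.

On each edge, $A_{\max}u=\lambda u$ is the linear system $u'=w/c$,
$w'=(\lambda+p)u$. Its coefficients are bounded, so its solutions form a
two-dimensional space. Hence $\dim\Ker(\lambda-A_{\max})=2m$. On this space $B$
is injective, because $\Lambda\ge\lambda>0$. It is therefore bijective.
\end{proof}

The \emph{Dirichlet operators} of \eqref{eq:all} and \eqref{eq:K} are,
respectively,
\[
D=\bigl(B|_{\Ker(\lambda-A_{\max})}\bigr)^{-1}\colon\real^{2m}\to\mcH,
\qquad
D_K\colon\real^n\to\mcH,\quad D_Kz=D(0,z).
\]

\subsection{The smoothing estimate}

Let $S(t)=e^{tA}$. For $\alpha\in\real$ put $\|u\|_\alpha=\|\Lambda^\alpha u\|$.
The space $\mcH_\alpha$ is $D(\Lambda^\alpha)$ if $\alpha\ge0$, and the
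completion of $\mcH$ in this norm if $\alpha<0$. These Hilbert spaces decrease as
$\alpha$ grows, with continuous embeddings, and $S$ is a strongly continuous
contraction semigroup on each of them. Below, $C$ denotes constants that may
depend on the graph, the coefficients, the covariances, $\lambda$, $T$ and the
exponents. For $0<t\le T$, $s\ge0$ and $0<\delta\le1$, the spectral theorem gives
\begin{equation}\label{eq:spec}
\|S(t)u\|_{s}\le Ct^{-s}\|u\|,\qquad
\|S(t)u-u\|_\alpha\le t^\delta\|u\|_{\alpha+\delta},
\end{equation}
since $(\lambda+\mu)^se^{-t\mu}\le Ct^{-s}$ and $1-e^{-t\mu}\le(t\mu)^\delta$
for $\mu\ge0$.

\begin{proposition}\label{prop:key}
Let $(R,\theta)$ be one of the pairs $(D_K,0)$ and $(D,\frac12)$, and let
$\alpha\ge-\theta$. Then, for all $z$,
\begin{equation}\label{eq:key}
\|\Lambda S(t)Rz\|_\alpha\le C\,t^{-\alpha-\theta-1/4}\,|z|,\qquad 0<t\le T .
\end{equation}
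\end{proposition}

\begin{proof}
For $w\in H^1(0,\ell)$, averaging $w(x)^2=w(y)^2+2\int_y^xww'$ over $y$ shows
that $\|w\|_\infty^2\le\ell^{-1}\|w\|^2+2\|w\|\|w'\|$. Let $\varphi\in D(A)$. We
apply this on each edge to $\varphi$ and to $c\varphi'$. Because
$c_0\|\varphi'\|^2\le\langle\Lambda\varphi,\varphi\rangle=\|\varphi\|_{1/2}^2$
and $(c\varphi')'=(\lambda+p)\varphi-\Lambda\varphi$, we get
\begin{equation}\label{eq:agmon}
\|\varphi\|_\infty^2\le C\|\varphi\|_0\|\varphi\|_{1/2},\qquad
\|c\varphi'\|_\infty^2\le C\|\varphi\|_{1/2}\|\varphi\|_1 .
\end{equation}

Let $u=Rz$. Since $\lambda u=A_{\max}u$, two applications of \eqref{eq:ibp} give
Green's formula
\begin{equation}\label{eq:green}
\langle u,\Lambda\varphi\rangle
=\langle A_{\max}u,\varphi\rangle-\langle A\varphi,u\rangle
=\sum_{\mv\in\mV}\sum_{\me\in\mE_\mv}u_\me(\mv)\,\partial_\me\varphi(\mv)
-\sum_{\mv\in\mV}\varphi(\mv)\,N_\mv u .
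\end{equation}
The numbers $u_\me(\mv)$ and $N_\mv u$ are linear functions of $z$, hence bounded
by $C|z|$. If $R=D_K$, the double sum vanishes, because $u$ is continuous at
$\mv$ and $N_\mv\varphi=0$. So in both cases \eqref{eq:agmon} yields
\[
|\langle u,\Lambda\varphi\rangle|^2\le
C|z|^2\,\|\varphi\|_\theta\,\|\varphi\|_{\theta+1/2}.
\]
Now take $\varphi=\Lambda^\alpha S(t)g$ with $\|g\|\le1$. By self-adjointness and
\eqref{eq:spec},
\[
|\langle\Lambda^{1+\alpha}S(t)u,g\rangle|^2\le
C|z|^2\,t^{-\alpha-\theta}\,t^{-\alpha-\theta-1/2},
\]
and the supremum over $g$ gives \eqref{eq:key}.
\end{proof}

\section{Noise in the Kirchhoff conditions}\label{sec:K}

As in \cite{DPZ93,KS23}, the noise enters \eqref{eq:K} and \eqref{eq:all} through
the stochastic convolutions
\[
Z_K(t)=\int_0^t\Lambda S(t-s)D_K\,d\beta(s),\qquad
Z(t)=\int_0^t\Lambda S(t-s)D\,d\Theta(s).
\]
We use three textbook facts about random variables in a separable Hilbert space
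$E$.
\begin{enumerate}
\item[(a)] If $W$ is a Wiener process in $\real^d$ with covariance $Q$ and
$K\in L^2(0,t;\mathcal L(\real^d,E))$ is deterministic, then $\xi=\int_0^tK\,dW$
is centred Gaussian and
$\Ex\|\xi\|^2=\int_0^t\|KQ^{1/2}\|_{\mathrm{HS}}^2\le\Tr Q\int_0^t\|K\|^2$
\cite[Chap.~4]{DPZ14}.
\item[(b)] A centred Gaussian $\xi$ satisfies
$\Ex\|\xi\|^{2k}\le C_k(\Ex\|\xi\|^2)^k<\infty$ for all $k\in\mathbb N$
\cite[Chap.~2]{DPZ14}.
\item[(c)] (Kolmogorov) If $Y(0)=0$ and
$\Ex\|Y(t)-Y(s)\|^q\le C|t-s|^{1+\ve}$ on $[0,T]$ for some $q\ge2$ and $\ve>0$,
then $Y$ has a continuous version, and $\Ex\sup_t\|Y(t)\|^q<\infty$ for this
version \cite[Thm.~I.2.1]{RY99}.
\end{enumerate}

\begin{proposition}\label{prop:conv}
Let $(Y,\theta)$ be one of the pairs $(Z_K,0)$ and $(Z,\frac12)$, and let
$\alpha<\frac14-\theta$. Then $Y$ is well defined in $\mcH_\alpha$ and has a
version with continuous paths in $\mcH_\alpha$, which satisfies
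$\Ex\sup_{t\le T}\|Y(t)\|_\alpha^2<\infty$.
\end{proposition}

\begin{proof}
By the embeddings between the spaces $\mcH_\alpha$ we may assume that
$\alpha\ge-\theta$. By (a) and \eqref{eq:key}, $Y(t)$ is well defined in
$\mcH_\alpha$ and
\begin{equation}\label{eq:var}
\Ex\|Y(t)\|_\alpha^2\le C\int_0^tr^{-2\alpha-2\theta-1/2}\,dr
\le C\,t^{2(1/4-\theta-\alpha)} .
\end{equation}
Splitting the integral at time $t$ gives
\begin{equation}\label{eq:split}
Y(t+h)=S(h)Y(t)+Y^t(h),
\end{equation}
where $Y^t$ is the same convolution, driven by the increments of the Wiener
process after time $t$. In particular, $Y^t$ is independent of $\mathscr F_t$ and
has the same law as $Y$ on $[0,T-t]$. Choose $0<\delta<\frac14-\theta-\alpha$. By
\eqref{eq:split}, \eqref{eq:spec}, and \eqref{eq:var} for the exponents
$\alpha+\delta$ and $\alpha$,
\[
\Ex\|Y(t+h)-Y(t)\|_\alpha^2\le
2h^{2\delta}\,\Ex\|Y(t)\|_{\alpha+\delta}^2+2\,\Ex\|Y(h)\|_\alpha^2
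\le Ch^{2\delta}.
\]
The increment is centred Gaussian, so by (b) its moment of order $2k$ is at most
$Ch^{2k\delta}$. Take $k$ with $2k\delta>1$ and apply (c).
\end{proof}

The case $\theta=0$, together with dominated convergence, gives the first result.

\begin{theorem}\label{thm:ZK}
For every $\alpha<\frac14$, the process $Z_K$ belongs to
$C([0,T],L^2(\Omega,\mcH_\alpha))$ and has a version with continuous paths in
$\mcH_\alpha$. \qed
\end{theorem}

We use this version from now on. The map $F(u)=(F_\me(u_\me))_{\me\in\mE}$ is
Lipschitz from $\mcH$ to $\mcH$. Let $L>0$ be a Lipschitz constant for it.

\begin{definition}
A \emph{mild solution} of \eqref{eq:K} is an adapted process
$X\in C([0,T],L^2(\Omega,\mcH))$ such that, for each $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:mild}
X(t)=S(t)u_0+\int_0^tS(t-s)F(X(s))\,ds+Z_K(t).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:mild}
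For each $u_0\in\mcH$ there is exactly one mild solution of \eqref{eq:K}. It has
a version with continuous paths in $\mcH$, and it has the Markov and Feller
properties.
\end{theorem}

\begin{proof}
For $\tau\le T$ and $g\in C([0,\tau],\mcH)$, the equation
\[
x(t)=g(t)+\int_0^tS(t-s)F(x(s))\,ds
\]
has a unique solution $x=\Psi(g)\in C([0,\tau],\mcH)$, since its right-hand side
is a contraction for the norm $\sup_te^{-2Lt}\|x(t)\|$. By Gronwall's lemma,
\begin{equation}\label{eq:lip}
\|\Psi(g)(t)-\Psi(\tilde g)(t)\|\le e^{Lt}\sup_{s\le t}\|g(s)-\tilde g(s)\| .
\end{equation}
Define $X=X(\cdot,u_0)=\Psi(S(\cdot)u_0+Z_K)$ path by path. This process is
continuous and satisfies \eqref{eq:mild}. By \eqref{eq:lip} and
Proposition~\ref{prop:conv} it is adapted and $\Ex\sup_t\|X(t)\|^2<\infty$, so it
is a mild solution. If $\tilde X$ is another one, then
$d(t)=\|X(t)-\tilde X(t)\|_{L^2(\Omega,\mcH)}$ is continuous and
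$d(t)\le L\int_0^td(s)\,ds$, whence $d=0$.

Put $P_hf(u_0)=\Ex f(X(h,u_0))$ for bounded Borel $f\colon\mcH\to\real$. By
\eqref{eq:lip}, $X(h,u_0)$ depends continuously on $u_0$. Hence $P_hf$ is
continuous whenever $f$ is, which is the Feller property. Finally,
\eqref{eq:mild} and \eqref{eq:split} give
\[
X(t+\cdot)=\Psi\bigl(S(\cdot)X(t)+Z_K^t\bigr)\quad\text{on }[0,T-t].
\]
Here $X(t)$ is $\mathscr F_t$-measurable, while $Z_K^t$ is independent of
$\mathscr F_t$ and distributed as $Z_K$. Therefore
$\Ex[f(X(t+h))\mid\mathscr F_t]=P_hf(X(t))$, which is the Markov property.
\end{proof}

\begin{corollary}\label{cor:reg}
If $\alpha<\frac14$ and $u_0\in\mcH\cap\mcH_\alpha$, then the mild solution of
\eqref{eq:K} has a version with continuous paths in $\mcH_\alpha$.
\end{corollary}

\begin{proof}
We may assume $\alpha>0$. The first and last terms on the right of
\eqref{eq:mild} are continuous in $\mcH_\alpha$. The middle term equals
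$\int_0^T\mathbf 1_{\{r<t\}}S(r)F(X(t-r))\,dr$. By \eqref{eq:spec}, its integrand
is continuous in $t\ne r$ with values in $\mcH_\alpha$, and its norm is at most
$Cr^{-\alpha}\sup_s\|F(X(s))\|$. Dominated convergence completes the proof.
\end{proof}

\section{Noise in all vertex conditions}\label{sec:all}

The mild solution of \eqref{eq:all} is by definition $S(t)u_0+Z(t)$. No further
work is needed for it.

\begin{theorem}\label{thm:Z}
For every $\alpha<-\frac14$, the process $Z$ has a version with continuous paths
in $\mcH_\alpha$. The same is true of the mild solution of \eqref{eq:all} if
$u_0\in\mcH_\alpha$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:conv} with $\theta=\frac12$, and use the strong
continuity of $S$ on $\mcH_\alpha$.
\end{proof}

\appendix

\section{Sharpness of the exponents}\label{app}

\begin{proposition}
Let $0<t\le T$. If $\beta\not\equiv0$, then $Z_K(t)$ is not almost surely in
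$\mcH_{1/4}$. If $(\Phi_\mv)\not\equiv0$, then $Z(t)$ is not almost surely in
$\mcH_{-1/4}$.
\end{proposition}

\begin{proof}
Let $(Y,R,\theta)$ be $(Z_K,D_K,0)$ or $(Z,D,\frac12)$, and let $Q$ be the
covariance of the corresponding Wiener process. By assumption, $Q^{1/2}$ has a
column $z$ such that, for $u=Rz$ and some vertex $\mv$, we have $N_\mv u\ne0$ in
the first case and $J_\mv u\ne0$ in the second.

Suppose that $Y(t)\in\mcH_{1/4-\theta}$ almost surely. Then $Y(t)$ is Gaussian in
this space and has a finite second moment by (b). Applying (a) to bounded
spectral truncations of $Y(t)$ and passing to the limit, we obtain
$\int_0^t\|\Lambda S(r)u\|_{1/4-\theta}^2\,dr<\infty$. Since
$\int_0^t(\lambda+\mu)e^{-2\mu r}\,dr\ge\frac12(1-e^{-2\lambda t})$ for
$\mu\ge0$, this means that $u\in\mcH_{3/4-\theta}$.

Let $0<\ve<\min_\me\ell_\me$. On each edge $\me\in\mE_\mv$ we let $x$ be the
distance from $\mv$, put $\rho(x)=\max(1-x/\ve,0)$, and define
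\[
\psi_\me(x)=\frac{\int_x^{\ell_\me}\rho(1-\rho)/c_\me}
{\int_0^{\ell_\me}\rho(1-\rho)/c_\me},\qquad
\chi_\me(x)=\psi_\me(x)\int_0^{\ell_\me}\frac{\rho}{c_\me}
-\int_x^{\ell_\me}\frac{\rho}{c_\me}.
\]
Both functions vanish for $x\ge\ve$. At $\mv$, the function $\psi_\me$ has value
$1$ and flux $0$, while $\chi_\me$ has value $0$ and flux $1$. The denominator is
comparable to $\ve$, so
\[
|\psi_\me|+\ve|\psi_\me'|\le C,\qquad
\ve^{-1}|\chi_\me|+|\chi_\me'|+\ve|(c_\me\chi_\me')'|\le C
\]
with $C$ independent of $\ve$. In the first case let $\varphi_\ve=\psi_\me$ on
every $\me\in\mE_\mv$. In the second, pick $\me,\me'\in\mE_\mv$ with
$u_\me(\mv)\ne u_{\me'}(\mv)$, and let $\varphi_\ve=\chi_\me$ on $\me$ and
$\varphi_\ve=-\chi_{\me'}$ on $\me'$. On all other edges put $\varphi_\ve=0$.
Then $\varphi_\ve\in D(A)$ and
\[
\|\varphi_\ve\|_\theta\le C\ve^{1/2},\qquad
\|\varphi_\ve\|_{\theta+1/2}\le C\ve^{-1/2},\qquad
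\|\varphi_\ve\|_{\theta+1/4}^2\le
\|\varphi_\ve\|_\theta\|\varphi_\ve\|_{\theta+1/2}\le C .
\]
Thus $\Lambda^{\theta+1/4}\varphi_\ve$ is bounded in $\mcH$ and tends to $0$ in
$\mcH_{-1/4}$, so it tends to $0$ weakly in $\mcH$ as $\ve\to0$. Consequently
\[
\langle u,\Lambda\varphi_\ve\rangle
=\langle\Lambda^{3/4-\theta}u,\Lambda^{\theta+1/4}\varphi_\ve\rangle\to0 .
\]
By \eqref{eq:green}, however, the left-hand side is the nonzero constant
$-N_\mv u$ in the first case and $u_\me(\mv)-u_{\me'}(\mv)$ in the second. This
is a contradiction.
\end{proof}

\end{document}
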